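\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thma}{Theorem}
\newcommand{\sphere}{\mathbb{S}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Polyharmonic Interpolation on the Sphere with Arbitrary Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine the order of the error in SBF interpolation on $\sphere$ at arbitrary, sufficiently dense centers. For polyharmonic kernels, and more generally for elliptic kernels of any real order $2m>d$, the interpolant has $L_p$ approximation order $2m$ for all $1\le p\le\infty$, with a constant independent of the separation of the centers. On Sobolev classes of smoothness at most $2m$ that embed in the native space, the worst case $L_q$ errors of interpolation and of best approximation are both equivalent to a power of a norm of the distance to the centers. We also bound the Lebesgue constants for kernels of fractional order, and prove that $2m$ is the saturation order. Counterexamples show that neither the hypothesis on the kernel nor the one on the target function can simply be dropped.
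\end{abstract}
\maketitle

\section{Introduction}
A spherical basis function (SBF) approximant is built from a zonal kernel $k$ and a finite set of centers $\Xi\subset\sphere$. It has the form
\begin{equation}\label{form}
s(x)=\sum_{\xi\in\Xi}A_\xi\,k(x\cdot\xi)+P(x),
\end{equation}
where $P$ lies in a fixed finite dimensional space of spherical harmonics. We write $S(k,\Xi)$ for the space of these functions. The approximant most often computed is the interpolant $I_\Xi f$, which can be formed at whatever sites the data come from. Such sites may leave holes and may form tight clusters. Our subject is the $L_p$ error of interpolation when nothing is assumed about the centers except that their fill distance $h$ is small.

If the native space of $k$ is $W_2^m(\sphere)$, Hilbert space methods give the estimate of Hubbert and Morton \cite{HM},
\begin{equation}\label{HMest}
\|f-I_\Xi f\|_p\le Ch^{2m-(\frac d2-\frac dp)_+}\|f\|_{W_2^{2m}} .
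\end{equation}
For polyharmonic kernels, the Green's functions of polynomials of degree $m$ in the Laplace--Beltrami operator, the loss in the exponent was addressed in \cite{Han} and then in \cite{HNW2}. We summarize the two results.

\begin{thma}[Hangelbroek; Hangelbroek, Narcowich, Ward]
Let $m>d/2$ be an integer, let $k$ be polyharmonic of order $2m$, and let $h$ be small. For $1\le p\le\infty$ and $f\in W_p^{2m}(\sphere)$ (or $C^{2m}$, if $p=\infty$) there is $T_\Xi f\in S(k,\Xi)$ with
\[
\|f-T_\Xi f\|_p\le Ch^{2m}\|f\|_{W_p^{2m}} .
\]
For conditionally positive definite $k$ and $p=\infty$, the interpolant satisfies the same estimate with a constant that depends on the mesh ratio of $\Xi$.
\end{thma}

The scheme $T_\Xi$ uses integrals of derivatives of $f$ of order $2m$. The passage from it to the interpolant goes through the Lebesgue constant, and this brings two restrictions: the centers must be separated, and the kernel must invert a differential operator. Local estimates for surface spline interpolation in $\R^d$ were proved in \cite{Pen}, again for integer $m$ and under a local separation condition. For kernels of real order, Mhaskar, Narcowich, Prestin and Ward \cite{MNPW} obtained $L_p$ rates with approximants that do not interpolate. More recent work treats interpolation in high order $L_2$ Sobolev norms \cite{HRW}, superconvergence by Hilbert space methods \cite{KSW}, and inverse and saturation theorems for quasi-uniform centers \cite{Wen}.

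We remove both restrictions. For an elliptic kernel of any real order $2m>d$ (Definition \ref{kerdef}), and for all $1\le p,q\le\infty$, Theorem \ref{Main} gives
\begin{equation}\label{mainest}
\|f-I_\Xi f\|_q\le C\,\E\,\|f\|_{X_p^\sigma},
\end{equation}
where $X_p^\sigma$ is an $L_p$ Sobolev space of smoothness $\sigma$ and
\begin{equation}\label{Edef}
\E:=\begin{cases}
h^{\sigma-d/p+d/q},& p\le q,\\[.5ex]
\|\dist(\cdot,\Xi)\|_{\gamma}^{\sigma}\quad\text{with }\gamma:=\sigma\big/\bigl(\tfrac1q-\tfrac1p\bigr),& q<p.
\end{cases}
\end{equation}
The constant does not depend on $\Xi$. The range of smoothness is
\begin{equation}\label{range}
\sigma_p:=m+\Bigl(\frac dp-\frac d2\Bigr)_+\le\sigma\le 2m,\qquad\text{with $\sigma>\sigma_1$ if $p=1$},
\end{equation}
whose lower end is the condition for $X_p^\sigma$ to embed in the native space. In particular, $T_\Xi f$ may be replaced by $I_\Xi f$ in the theorem above, for every $p$ and with no mesh ratio. This is the behavior known for cubic splines in one variable \cite{HaMe}.

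The estimate is sharp for each set of centers, because best approximation from $S(k,\Xi)$ has worst case error of exact order $\E$. We prove this for all $(d/p-d/q)_+<\sigma\le2m$ in Theorem \ref{Best}. The quantity $\E$ is due to Krieg and Sonnleitner \cite{KS}. For $1<p<\infty$ and $\sigma>d/p$ they showed that it is the order of optimal recovery from the values $f|_\Xi$, and they attained it with a method based on moving least squares. Thus one kernel interpolant is an order optimal recovery method throughout \eqref{range}. We also obtain decay of the Lagrange functions and bounded Lebesgue constants for quasi-uniform centers (Corollary \ref{Leb}), which to our knowledge is new for non-integer $m$. Proposition \ref{Sat} confirms the saturation order anticipated in \cite{Han}, even for freely chosen centers.

One might hope for \eqref{mainest} for every $\sigma>d/p$ and every kernel with native space $W_2^m$. Both extensions are false. The threshold $\sigma_p$ cannot be lowered when $p\le 2$ and $m-d/2$ is an integer, a case that includes all polyharmonic kernels on $\mathbb S^2$ (Proposition \ref{Rough}). Moreover, some kernels with native space $W_2^m$ suffer the full loss in \eqref{HMest}, and their Lebesgue constants attain the bound $\sqrt{\#\Xi}$ of De Marchi and Schaback \cite{DS} (Proposition \ref{Bad}). We do not determine the least admissible $\sigma$ in all cases. In particular it remains open for $p>2$.

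The proof estimates the error $u=f-I_\Xi f$ directly. The energy of $u$ on a cap is bounded by a local norm of $f$ plus a small multiple of an average of the energies on other caps, and the average is then absorbed. No polynomial reproduction is needed. Local energy arguments for splines go back to Matveev \cite{Mat} and were applied to Lagrange functions in \cite{HNW1,HNW2,Pen}. Energy inequalities with a tail term are familiar from nonlocal equations \cite{DKP}, and the use of a slowly varying majorant of the local spacing follows DeVore and Ron \cite{DR}.

Section 2 collects facts about multipliers and Sobolev norms, and Section 3 introduces the kernels. The local inequality is proved in Section 4 and turned into global estimates in Section 5. Section 6 contains the main results and the counterexamples.

\section{Background}
We measure distance on $\sphere\subset\R^{d+1}$, $d\ge1$, by the chord $|x-y|$, and $B(x,r)$ is the open cap of radius $r$. Functions are complex valued, $\ip uv=\int u\bar v$, and $p'$ is the exponent conjugate to $p$. The Hardy--Littlewood maximal operator is denoted by $M$. For a finite set $\Xi$ put
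\[
\rho(x):=\dist(x,\Xi),\qquad h:=\|\rho\|_\infty,\qquad \varepsilon:=\tfrac12\min_{\xi\ne\zeta\in\Xi}|\xi-\zeta| .
\]
The mesh ratio is $h/\varepsilon\ge1$. The positive constants $c$, $C$ and $h_0$ may depend on $d$, the kernel and the exponents in use. They never depend on $\Xi$, $f$ or the radii.

Let $P_\ell$ be the orthogonal projector onto the space $\mathcal H_\ell$ of spherical harmonics of degree $\ell$, on which $-\Delta=\ell(\ell+d-1)$. Its kernel $Z_\ell(x\cdot y)$ satisfies $|Z_\ell|\le Z_\ell(1)\le C(1+\ell)^{d-1}$. We say that $T=\sum_\ell\mu(\ell)P_\ell$ has \emph{order} $\tau\in\R$ if the forward differences of its symbol $\mu$ satisfy
\[
|\partial^j\mu(\ell)|\le C_j(1+\ell)^{\tau-j},\qquad j=0,1,2,\dots
\]
Orders add under composition. With $\Lambda:=(1-\Delta)^{1/2}$, the operator $\Lambda^\tau$ has order $\tau$. We set $\|f\|_{H_p^\sigma}:=\|\Lambda^\sigma f\|_p$ and $H^\sigma:=H_2^\sigma$.

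Fix a smooth $\varphi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Let $D_0$ have symbol $\varphi(\ell)$, and let $D_j$ have symbol $\varphi(2^{-j}\ell)-\varphi(2^{1-j}\ell)$ for $j\ge1$. The Besov norm is $\|f\|_{B_{p,\infty}^\sigma}:=\sup_j2^{j\sigma}\|D_jf\|_p$. The following localization is standard; compare \cite{NPW}.

\begin{lemma}\label{mult}
Let $T$ have order $\tau$. For every $N$, the kernel of $TD_j$ is bounded by $C_N2^{j(d+\tau)}(1+2^j|x-y|)^{-N}$. Hence $|TD_jv|\le C2^{j\tau}Mv$, and $\|TD_jv\|_q\le C2^{j(\tau+d/p-d/q)}\|v\|_p$ for $p\le q$. If $\tau>0$ and $0<r\le1$, the following also hold.
\begin{enumerate}
\item[(a)] The kernel of $\sum_{2^j\le1/r}TD_j$ is bounded by $C(r+|x-y|)^{-d-\tau}$. Off the diagonal, the kernel of $T$ is bounded by $C|x-y|^{-d-\tau}$.
\item[(b)] If $n>\tau/2$ is an integer and $\|\nabla^iv\|_p\le Ar^{-i}$ for $0\le i\le2n$, then $\|Tv\|_p\le CAr^{-\tau}$.
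\end{enumerate}
\end{lemma}
\begin{proof}
By the three term recurrence for Gegenbauer polynomials, multiplying a zonal kernel by $|x-y|^2=2(1-x\cdot y)$ replaces its symbol $\mu$, for $\ell\ge1$, by
\[
2\mu(\ell)-\mu(\ell+1)-\mu(\ell-1)-\frac{d-1}{2\ell+d-1}\bigl(\mu(\ell+1)-\mu(\ell-1)\bigr).
\]
For large $j$, doing this $N$ times to $TD_j$ gives a symbol of size $C2^{j(\tau-2N)}$ supported where $\ell\asymp2^j$. Its kernel is bounded by $C2^{j(d+\tau-2N)}$. This gives the kernel bound, which is trivial for bounded $j$. Summation over $j$ gives (a). For (b), use also $TD_j=(T\Lambda^{-2n}D_j)\Lambda^{2n}$ to get $\|TD_jv\|_p\le CA2^{j\tau}\min\{1,(2^jr)^{-2n}\}$, and sum.
\end{proof}

Local energies will be measured in the scaled norms
\[
\|v\|_{\beta,r}^2:=r^{-d}\sum_{\ell\ge0}(1+r\ell)^{2\beta}\|P_\ell v\|_2^2,\qquad \beta\ge0,\quad 0<r\le1 .
\]
Comparable radii give comparable norms. We often use that $1+\ell\le(1+r\ell)/r$. For example, it gives $\|Tv\|_{\beta,r}\le Cr^{-\tau}\|v\|_{\beta+\tau,r}$ when $T$ has order $\tau\ge0$.

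\begin{lemma}\label{scaled}
The following hold uniformly in $0<r\le1$.
\begin{enumerate}
\item[(a)] $\|\psi v\|_{\beta,r}\le C\max_{0\le j\le\lceil\beta\rceil}\bigl(r^j\|\nabla^j\psi\|_\infty\bigr)\|v\|_{\beta,r}$.
\item[(b)] $\|v\|_b\le Cr^{d/b}\|v\|_{\beta,r}$ if $2\le b<\infty$ and $\beta\ge d/2-d/b$, or if $b=\infty$ and $\beta>d/2$.
\item[(c)] $|v(x)-v(y)|\le C(|x-y|/r)^\alpha\|v\|_{\beta,r}$ if $0<\alpha<\min\{1,\beta-d/2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For integer $\beta$ we have $r^d\|v\|_{\beta,r}^2\asymp\sum_{j\le\beta}r^{2j}\|\nabla^jv\|_2^2$, so (a) is the Leibniz rule. Other $\beta$ follow by interpolation of weighted $\ell_2$ spaces. For $b<\infty$, (b) follows from the Sobolev embedding $H^{d/2-d/b}\subset L_b$. For the remaining claims, use $\|P_\ell v\|_\infty\le C(1+\ell)^{(d-1)/2}\|P_\ell v\|_2$, Bernstein's inequality in the form $|P_\ell v(x)-P_\ell v(y)|\le C(\ell|x-y|)^\alpha\|P_\ell v\|_\infty$, and the Cauchy--Schwarz inequality, noting that
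\[
\sum_\ell(1+\ell)^{d-1+2\alpha}(1+r\ell)^{-2\beta}\le Cr^{-d-2\alpha},\qquad 0\le\alpha<\beta-d/2.\qedhere
\]
\end{proof}

Finally, fix a radial $\chi\in C^\infty(\R^{d+1})$ with $0\le\chi\le1$, equal to $1$ for $|x|\le1$ and supported in $|x|<2$. On the sphere put $\chi_{z,r}(x):=\chi((x-z)/r)$. Then $|\nabla^j\chi_{z,r}|\le C_jr^{-j}$ for $r\le3$.

\section{Polyharmonic Kernels and Elliptic Kernels}
\subsection{Elliptic Kernels}
\begin{definition}[Elliptic Kernels]\label{kerdef}
Let $m>d/2$ be real. The kernel $k=\sum_\ell\hat k(\ell)Z_\ell$ is elliptic of order $2m$ if $K:=\sum_\ell\hat k(\ell)P_\ell$ has order $-2m$ and $\re\hat k(\ell)\ge c\ell^{-2m}$ for all large $\ell$.
\end{definition}

Fix such a kernel, and a finite set $\J$ containing every $\ell$ with $\hat k(\ell)=0$. The space $S(k,\Xi)$ consists of the functions \eqref{form} with $P\in\Pi_\J:=\sum_{\ell\in\J}\mathcal H_\ell$. The operator
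\[
L:=\sum_{\ell\notin\J}\hat k(\ell)^{-1}P_\ell
\]
has order $2m$. We put $X_p^\sigma:=H_p^\sigma$ for $0<\sigma<2m$, and we define $X_p^{2m}$ by the norm $\|f\|_p+\|Lf\|_p$.

Up to a constant factor, the following kernels are elliptic.
\begin{itemize}
\item The polyharmonic kernels of \cite{Han}, for which $\hat k(\ell)=\prod_{j=1}^m(\ell(\ell+d-1)-z_j)^{-1}$ for large $\ell$, with arbitrary complex $z_j$.
\item The kernels of $(a-\Delta)^{-m}$ with $a>0$ and real $m>d/2$.
\item The surface splines $\phi_\nu(t)=(1-t)^\nu$ with any $\nu>0$, multiplied by $\log(1-t)$ if $\nu$ is an integer. Here $\hat\phi_\nu(\ell)=C_\nu\Gamma(\ell-\nu)/\Gamma(\ell+\nu+d)$ for $\ell>\nu$, with $C_\nu\neq 0$ \cite[Section 3]{MNPW}, so $m=\nu+d/2$. An example with non-integer $m$ is $|x-y|$ on $\mathbb S^2$.
\item Mat\'ern kernels of $\R^{d+1}$ restricted to the sphere. For every $N$, such a kernel is a finite combination of $\phi_\nu,\phi_{\nu+1},\dots$ plus a function in $C^N[-1,1]$.
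\end{itemize}
In each example $\Lambda^{2m}K$ and $L\Lambda^{-2m}$ differ from constants by operators of negative order. Lemma \ref{mult} then shows that $X_p^{2m}=H_p^{2m}$ for all $1\le p\le\infty$. For integer $m$ this space contains $W_p^{2m}$.

Comparing symbols gives, for $0<r\le1$,
\begin{align}
r^{2m-d}|\ip{Lw}v|&\le C\|w\|_{m,r}\|v\|_{m,r},\label{bounded}\\
c\|v\|_{m,r}^2&\le r^{2m-d}\re\ip{Lv}v+C\|v\|_{0,r}^2.\label{garding}
\end{align}

\subsection{Interpolation}
The interpolant $I_\Xi f$ is the function \eqref{form} that agrees with $f$ on $\Xi$ and satisfies the usual side condition $\sum_\xi A_\xi Y(\xi)=0$ for $Y\in\Pi_\J$. The operator $L$ maps $x\mapsto k(x\cdot\xi)$ to $\delta_\xi-\sum_{\ell\in\J}P_\ell\delta_\xi$. Hence for $s\in S(k,\Xi)\subset H^m$ and $v\in H^m$,
\begin{equation}\label{Ls}
\ip{Ls}v=\sum_{\xi\in\Xi}A_\xi\overline{v(\xi)}\qquad\text{if the side condition holds or $v\perp\Pi_\J$.}
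\end{equation}
Put $V_\Xi:=\{v\in H^m:v|_\Xi=0\}$ and $\alpha:=\frac12\min\{1,m-d/2\}$.

\begin{lemma}\label{exist}
If $h\le h_0$, the interpolant exists and is unique. For $f\in H^m$, the error $u=f-I_\Xi f\in V_\Xi$ satisfies $\|u\|_{H^m}\le C\|f\|_{H^m}$ and
\begin{equation}\label{galerkin}
\ip{Lu}v=\ip{Lf}v\qquad\text{for all }v\in V_\Xi .
\end{equation}
\end{lemma}
\begin{proof}
For $v\in V_\Xi$, Lemma \ref{scaled}(c) gives $\|v\|_\infty\le Ch^\alpha\|v\|_{H^m}$. For small $h$, \eqref{garding} with $r=1$ therefore gives $\re\ip{Lv}v\ge c\|v\|_{H^m}^2$ on $V_\Xi$. If $s$ interpolates zero data, then $\ip{Ls}s=0$ by \eqref{Ls}, so $s=0$. By \eqref{Ls} again all $A_\xi$ vanish, and so does $P$. The square interpolation system is thus nonsingular. Identity \eqref{galerkin} follows from \eqref{Ls}, and the choice $v=u$ gives the norm bound.
\end{proof}

\section{Localizing the Error I: A Local Inequality}
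We work on caps that are large compared with the nearby holes in $\Xi$.

\begin{definition}
Let $0<\theta\le1$. A function $r:\sphere\to(0,1]$ is $\theta$-admissible if $\rho\le\theta r$ and $|r(x)-r(y)|\le|x-y|/10$ for all $x,y$.
\end{definition}

\begin{lemma}\label{radius}
If $h\le\theta$, then the constant $h/\theta$ and the function
\[
r_*(x):=\max_{y\in\sphere}\Bigl(\frac{\rho(y)}\theta-\frac{|x-y|}{10}\Bigr)
\]
are $\theta$-admissible, and $\|r_*\|_\gamma\le C(\gamma,\theta)\|\rho\|_\gamma$ for $0<\gamma<\infty$.
\end{lemma}
\begin{proof}
Admissibility is clear once we note that $r_*(\xi)>0$ for $\xi\in\Xi$, because $\rho(y)=|y-\xi|$ near $\xi$. If the maximum is attained at $y$, then $r_*(x)\le\rho(y)/\theta$ and $|x-y|<10\rho(y)/\theta$. We have $\rho\ge\rho(y)/2$ on $B(y,\rho(y)/2)$, and this cap lies in $B(x,11\rho(y)/\theta)$. Hence $r_*^{\gamma/2}\le C(\gamma,\theta)M(\rho^{\gamma/2})$, and $M$ is bounded on $L_2$.
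\end{proof}

The next lemma replaces the Leibniz rule, which is not available for $L$.

\begin{lemma}\label{comm}
For $z\in\sphere$, $0<r\le1$ and $v,w\in H^m$,
\[
r^{2m-d}\,|\ip{[L,\chi_{z,r}]w}v|\le C\|w\|_{m-1/2,r}\|v\|_{m-1/2,r}.
\]
\end{lemma}
\begin{proof}
By density we may take $v,w$ smooth. Multiplication by a coordinate $x_i$ maps $\mathcal H_\ell$ into $\mathcal H_{\ell-1}+\mathcal H_{\ell+1}$, and consecutive values of the symbol of $L$ differ by at most $C(1+\ell)^{2m-1}$. Since $2m>1$,
\begin{align*}
|\ip{[L,x_i]w}v|&\le C\sum_{|\ell-\ell'|=1}(1+\ell)^{2m-1}\|P_\ell w\|_2\|P_{\ell'}v\|_2\\
&\le Cr^{d+1-2m}\|w\|_{m-1/2,r}\|v\|_{m-1/2,r}.
\end{align*}
For $\omega\in\R^{d+1}$ let $e_\omega(x):=e^{\mathrm i\omega\cdot x/r}$. Differentiating $e_{(1-t)\omega}Le_{t\omega}$ in $t$ gives
\[
[L,e_\omega]=\frac{\mathrm i}{r}\int_0^1e_{(1-t)\omega}\,[L,\omega\cdot x]\,e_{t\omega}\dif t .
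\]
By Lemma \ref{scaled}(a), multiplication by $e_{t\omega}$, $|t|\le1$, has norm at most $C(1+|\omega|)^{\lceil m\rceil}$ with respect to $\|\cdot\|_{m-1/2,r}$. So the asserted inequality holds for $e_\omega$ in place of $\chi_{z,r}$, with constant $C(1+|\omega|)^{2\lceil m\rceil+1}$. It remains to integrate, since $\chi_{z,r}=\int\hat\chi(\omega)\overline{e_\omega(z)}\,e_\omega\dif\omega$ with $\hat\chi$ rapidly decreasing.
\end{proof}

Now let $r$ be $\theta$-admissible, with $\theta$ so small that Lemma \ref{exist} applies. Let $f\in H^m$, $u=f-I_\Xi f$ and $\chi_z:=\chi_{z,r(z)}$. We measure the error and the target near $z$ by
\[
U(z):=\|\chi_zu\|_{m,r(z)},\qquad
F(z):=r(z)^{2m-d}\sup_{\|v\|_{m,r(z)}\le1}|\ip{Lf}{\chi_zv}| .
\]
Both functions are continuous. For $\tau>0$ define
\[
\T_\tau g(z):=\int_{\sphere}\frac{r(z)^\tau\,|g(y)|}{(r(z)+|z-y|)^{d+\tau}}\dif y .
\]
Summing over dyadic annuli shows that $\T_\tau g\le CMg$.

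\begin{lemma}\label{local}
Let $\kappa:=\alpha/(2m)$. There are $\theta_0>0$ and $C$, depending only on $k$ and $\J$, such that for $\theta\le\theta_0$,
\[
|u|\le C\theta^\alpha U\qquad\text{and}\qquad U\le CF+C\theta^\kappa\,\T_{2m}U .
\]
\end{lemma}
\begin{proof}
No constant in this proof depends on $\theta$. Fix $z$, and write $r=r(z)$, $v=\chi_zu$ and $w=\chi_{z,3r}u$. Then $v,w\in V_\Xi$ and $\chi_zw=v$.

\emph{Lower order norms.} Let $g\in V_\Xi$ be supported in $B(z,6r)$. On this cap $\rho\le2\theta r$, so Lemma \ref{scaled}(c) gives
\begin{equation}\label{small}
\|g\|_{0,r}\le C\|g\|_\infty\le C\theta^\alpha\|g\|_{m,r}.
\end{equation}
With $g=v$ this proves the first claim. H\"older's inequality also gives
\begin{equation}\label{small2}
\|w\|_{m-1/2,r}\le\|w\|_{0,r}^{1/(2m)}\|w\|_{m,r}^{1-1/(2m)}\le C\theta^\kappa\|w\|_{m,r}.
\end{equation}

\emph{The larger cap.} By rotation invariance, $c_r:=\int\chi_{y,r/10}(x)\dif y\asymp r^d$ does not depend on $x$. For $y\in B(z,7r)$ we have $0.3r\le r(y)\le1.7r$, so $\chi_y=1$ on the support of $\chi_{y,r/10}$. Therefore
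\[
w=c_r^{-1}\int_{B(z,7r)}\chi_{z,3r}\,\chi_{y,r/10}\,(\chi_yu)\dif y,
\]
and Lemma \ref{scaled}(a) yields
\begin{equation}\label{cover}
\|w\|_{m,r}\le Cr^{-d}\int_{B(z,7r)}U(y)\dif y\le C\,\T_{2m}U(z).
\end{equation}

\emph{The energy.} Since $\chi_zv\in V_\Xi$, identity \eqref{galerkin} gives
\[
\ip{Lv}v=\ip{[L,\chi_z]w}v+\ip{Lf}{\chi_zv}-\ip{L(u-w)}{\chi_zv}.
\]
Multiply by $r^{2m-d}$. By Lemma \ref{comm}, \eqref{small2} and \eqref{cover}, the first term is at most $C\theta^\kappa U(z)\T_{2m}U(z)$ in modulus. The second is at most $F(z)U(z)$. In the third, $u-w$ vanishes on $B(z,3r)$, while $\chi_zv$ is supported in $B(z,2r)$ and has $L_1$ norm at most $Cr^dU(z)$. By Lemma \ref{mult}(a) and the first claim, this term is at most
\[
CU(z)\,\T_{2m}u(z)\le C\theta^\alpha U(z)\,\T_{2m}U(z).
\]
Now \eqref{garding} and \eqref{small} give
\[
cU(z)^2\le U(z)\bigl(F(z)+C\theta^\kappa\T_{2m}U(z)\bigr)+C\theta^{2\alpha}U(z)^2 .
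\]
For small $\theta$ the last term is absorbed by the left side.
\end{proof}

\section{Localizing the Error II: Estimates}
We first remove the averaged term from Lemma \ref{local}, and then estimate $F$.

\begin{lemma}\label{global}
Let $0<a<2m$. There is $\theta>0$, depending only on $k$, $\J$ and $a$, such that for every $\theta$-admissible $r$ and every $f\in H^m$,
\begin{equation}\label{weighted}
\|r^{-a}u\|_b\le C\|r^{-a}F\|_b,\qquad 1\le b\le\infty .
\end{equation}
If $r$ is constant, then also $|u|\le C(F+\T_{2m}F)$ pointwise.
\end{lemma}
\begin{proof}
Put $R=r(z)+|z-y|$. Then $R\ge\max\{r(z),r(y)\}$ and $R\asymp r(y)+|z-y|$. The kernel of $g\mapsto r^{-a}\T_{2m}(r^ag)$ is
\[
\frac{r(z)^{2m-a}r(y)^a}{R^{d+2m}}\le\min\Bigl\{\frac{r(z)^{2m-a}}{R^{d+2m-a}},\ \frac{r(y)^a}{R^{d+a}}\Bigr\}.
\]
The first bound has uniformly bounded integrals in $y$, and the second has uniformly bounded integrals in $z$. By Schur's test, $\|r^{-a}\T_{2m}U\|_b\le C_a\|r^{-a}U\|_b$, with $C_a$ independent of $\theta$ and $b$. The norm $\|r^{-a}U\|_b$ is finite, so Lemma \ref{local} gives \eqref{weighted} as soon as $CC_a\theta^\kappa\le1/2$.

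If $r$ is constant, the kernel $W(z,y)$ of $\T_{2m}$ satisfies
\begin{equation}\label{subconv}
\int W(z,x)W(x,y)\dif x\le C_1W(z,y),
\end{equation}
because one of $|z-x|$ and $|x-y|$ is at least $|z-y|/2$. Thus $\T_{2m}^n\le C_1^{n-1}\T_{2m}$, and iterating Lemma \ref{local} gives the pointwise bound when $CC_1\theta^\kappa\le1/2$.
\end{proof}

\begin{lemma}\label{source}
Let $\sigma$ and $p$ satisfy \eqref{range}, and let $\|f\|_{X_p^\sigma}\le1$. Then $f\in H^m$ and $F\le r^\sigma G$, where
\begin{equation}\label{Gbounds}
\|G\|_p\le C\ \text{ if $p>1$},\qquad
\|G\|_q\le Cr^{d/q-d/p}\ \text{ if $r$ is constant and $q\ge p$}.
\end{equation}
\end{lemma}
\begin{proof}
Let $b=\min\{p,2\}$. For $\|g\|_p\le1$ put
\[
G_0(z):=\Bigl(r(z)^{-d}\int_{B(z,3r(z))}|g|^b\Bigr)^{1/b}.
\]
Since $r(y)\asymp r(z)$ on $B(z,3r(z))$, H\"older's inequality and Fubini's theorem give $\|G_0\|_p\le C$. For $\tau>0$ we have $\|\T_\tau g\|_p\le C$, by the maximal theorem if $p>1$ and by Young's inequality if $r$ is constant. For constant $r$, both functions are also bounded by $Cr^{-d/p}$. Hence $G_0$ and $\T_\tau g$ satisfy \eqref{Gbounds}.

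Fix $z$ and write $r=r(z)$. By Lemma \ref{scaled}(a), it suffices to estimate $r^{2m-d}|\ip{Lf}v|$ for $v$ supported in $B(z,2r)$ with $\|v\|_{m,r}\le1$. Such a $v$ has $\|v\|_\infty\le C$. If $\sigma=2m$, take $g=Lf$. Then $g\in L_1\subset H^{-m}$, so $f\in H^m$, and $F\le Cr^{2m}G_0$.

If $\sigma<2m$, take $g=\Lambda^\sigma f$. By \eqref{range}, Lemma \ref{scaled}(b) applies with $\beta=\sigma-m$ and exponent $b'$. In particular $H^{\sigma-m}\subset L_{b'}$, and so $f\in H^m$ by duality. The operator $T=L^*\Lambda^{-\sigma}$ has order $\tau=2m-\sigma\in(0,m]$, and $\ip{Lf}v=\ip g{Tv}$. We have
\[
\|Tv\|_{b'}\le Cr^{d/b'}\|Tv\|_{m-\tau,r}\le Cr^{d/b'-\tau},
\]
while Lemma \ref{mult}(a) gives $|Tv(y)|\le Cr^d|y-z|^{-d-\tau}$ outside $B(z,3r)$. Using the first bound on that cap and the second on its complement, we obtain $F\le Cr^\sigma(G_0+\T_\tau g)$.
\end{proof}

\section{Main Results}
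Except in Proposition \ref{Bad}, $k$ is elliptic of order $2m$. Throughout, $1\le p,q\le\infty$ and $\E$ is given by \eqref{Edef}.

\subsection{Interpolation}
\begin{theorem}\label{Main}
There is $h_0>0$, depending only on $k$ and $\J$, with the following property. If $\sigma$ and $p$ satisfy \eqref{range}, then for every finite $\Xi$ with $h\le h_0$ and every $f\in X_p^\sigma$,
\[
\|f-I_\Xi f\|_q\le C\,\E\,\|f\|_{X_p^\sigma}.
\]
In particular, $\|f-I_\Xi f\|_p\le Ch^{2m}\|f\|_{X_p^{2m}}$ for all $1\le p\le\infty$.
\end{theorem}
\begin{proof}
Let $\|f\|_{X_p^\sigma}\le1$. Put $a=\min\{\sigma,m\}$, which equals $m$ here. Take $\theta$ from Lemma \ref{global} and set $h_0=\theta$. By Lemma \ref{source}, $F\le r^\sigma G$ with $G$ as in \eqref{Gbounds}.

If $p\le q$, choose $r=h/\theta$. Then \eqref{weighted} gives $\|u\|_q\le Cr^\sigma\|G\|_q\le C\E$.

If $q<p$, choose $r=r_*$ and define $b\in[q,p]$ by $1/b=1/p+(\sigma-a)/\gamma$. Then $1/q=a/\gamma+1/b$. By H\"older's inequality, \eqref{weighted} and Lemma \ref{radius},
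\[
\|u\|_q\le\|r\|_\gamma^a\|r^{-a}u\|_b\le C\|r\|_\gamma^a\|r^{\sigma-a}G\|_b\le C\|r\|_\gamma^\sigma\|G\|_p\le C\E.\qedhere
\]
\end{proof}

The mesh ratio enters only when we ask for stability or treat rougher functions.

\begin{corollary}\label{Leb}
Let $h\le h_0$.
\begin{enumerate}
\item[(a)] The Lagrange functions $\lambda_\xi$ and the interpolation operator satisfy
\[
|\lambda_\xi(x)|\le C\Bigl(\frac h\varepsilon\Bigr)^{m-d/2}\Bigl(1+\frac{|x-\xi|}h\Bigr)^{-d-2m},\qquad
\|I_\Xi f\|_\infty\le C\Bigl(\frac h\varepsilon\Bigr)^m\|f\|_\infty .
\]
\item[(b)] The coefficients of $I_\Xi f$ satisfy $\sum_\xi|A_\xi|\le C(h/\varepsilon)^{2m}\|f\|_{X_1^{2m}}$.
\item[(c)] If $d/p<\sigma<\sigma'$, where $\sigma'$ and $p$ satisfy \eqref{range}, then
\[
\|f-I_\Xi f\|_p\le C(h/\varepsilon)^{\sigma'-\sigma}h^\sigma\|f\|_{B_{p,\infty}^\sigma}.
\]
If $\sigma_p<\sigma<2m$, the factor involving $h/\varepsilon$ can be omitted.
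\end{enumerate}
\end{corollary}
\begin{proof}
For data $y=(y_\xi)$ put $g_y:=\sum_\xi y_\xi\chi_{\xi,\varepsilon/2}$. The terms have disjoint supports, so $g_y|_\Xi=y$. Moreover
\begin{equation}\label{bumps}
\|Tg_y\|_p\le C\varepsilon^{d/p-\tau}\|y\|_{\ell_p}
\end{equation}
if $T$ has order $\tau>0$, by Lemma \ref{mult}(b), and also if $T$ is the identity and $\tau=0$.

(a) Theorem \ref{Main} with $\sigma=m$ and $p=q=\infty$, applied to $g_y$ with $y=f|_\Xi$, gives the second bound. For the first, take $f=\chi_{\xi,\varepsilon/2}$ and $r=h/\theta$. By \eqref{bounded} and \eqref{bumps}, $F\le C\|f\|_{m,r}\le C(h/\varepsilon)^{m-d/2}$. For $|z-\xi|\ge4r$, Lemma \ref{mult}(a) gives $F(z)\le Cr^{2m}\varepsilon^d|z-\xi|^{-d-2m}$. Thus $F\le C(h/\varepsilon)^{m-d/2}r^dW(\cdot,\xi)$. By Lemma \ref{global} and \eqref{subconv}, the same bound holds for $\lambda_\xi=f-u$.

(b) Choose $|y_\xi|=1$ with $A_\xi\bar y_\xi=|A_\xi|$. By \eqref{Ls} and \eqref{bumps},
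\[
\sum_\xi|A_\xi|=\ip{Lf}{g_y}-\ip u{L^*g_y}\le\|Lf\|_1+C\varepsilon^{-2m}\|u\|_1,
\]
and Theorem \ref{Main} applies.

(c) As in \cite{NWW}, we replace $f$ by a smoother function with the same data. Let $\|f\|_{B_{p,\infty}^\sigma}=1$. The identity $D_j=(D_{j-1}+D_j+D_{j+1})D_j$, with $D_{-1}=0$, and Lemma \ref{mult} give $\|D_jf\|_{X_p^\beta}\le C2^{j(\beta-\sigma)}$ for $0<\beta\le2m$. When $2^j\varepsilon\ge1$ they also give $\|(D_jf)|_\Xi\|_{\ell_p}\le C2^{j(d/p-\sigma)}$. Put $f_1=\sum_{2^j\varepsilon\le1}D_jf$ and $y=(f-f_1)|_\Xi$. Then $\|y\|_{\ell_p}\le C\varepsilon^{\sigma-d/p}$. The function $f^*=f_1+g_y$ agrees with $f$ on $\Xi$, and
\[
\|f-f^*\|_p\le C\varepsilon^\sigma,\qquad\|f^*\|_{X_p^{\sigma'}}\le C\varepsilon^{\sigma-\sigma'}.
\]
Theorem \ref{Main} for $f^*$ gives the estimate. If $\sigma_p<\sigma<2m$, apply the theorem instead to each $D_jf$, with smoothness $2m$ when $2^jh\le1$ and with a fixed smoothness in $(\sigma_p,\sigma)$ otherwise, and sum.
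\end{proof}

A maximal $h$-separated subset of $\Xi$ has fill distance at most $2h$ and mesh ratio at most $4$. Interpolating on such a subset therefore recovers the coefficient bound of \cite{Han} together with the error bound.

\subsection{Best Approximation and Saturation}
Lower bounds come from bumps placed in the holes of $\Xi$, as in \cite{KS}. Since $L$ need not be local, we select holes that interact only weakly.

\begin{lemma}\label{holes}
Let $0<\gamma<\infty$. There are finitely many points $x_i$, with $\rho_i:=\rho(x_i)>0$ and $\rho_1=h$, such that the caps $B(x_i,\rho_i/2)$ are disjoint and
\[
\int\rho^\gamma\le C\sum_i\rho_i^{\gamma+d},\qquad
\sum_iw_i\le C,\quad\text{where } w_i(x):=\Bigl(1+\frac{|x-x_i|}{\rho_i}\Bigr)^{-d-1}.
\]
\end{lemma}
\begin{proof}
Put $\eta=\gamma/(2d)$ and $\Omega_0=\sphere$. As long as the compact set $\Omega_{i-1}$ is nonempty, let $x_i$ maximize $\rho$ on it, and put
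\[
\Omega_i:=\{x\in\Omega_{i-1}:|x-x_i|\,\rho(x)^\eta\ge\rho_i^{1+\eta}\}.
\]
For $i<j$ we have $\rho_i\ge\rho_j>0$ and
\begin{equation}\label{sep}
|x_i-x_j|\ge\rho_i(\rho_i/\rho_j)^\eta\ge\rho_i .
\end{equation}
So the caps are disjoint. The case $i=1$ bounds the $\rho_j$ from below, so the process stops. On $\Omega_{i-1}\setminus\Omega_i$ we have $\rho(x)^\gamma\le\rho_i^\gamma\min\{1,(\rho_i/|x-x_i|)^{2d}\}$, and integration gives the first inequality.

Fix $x$ and $n\ge1$, and consider the indices with $|x-x_i|\le2^n\rho_i$. For two of them, $i<j$, \eqref{sep} gives $(\rho_i/\rho_j)^\eta\le2^{n+1}$. Their radii thus lie in at most $Cn$ dyadic ranges. By disjointness, each range accounts for at most $C2^{nd}$ indices. Hence $\sum_iw_i(x)\le C\sum_nn2^{-n}$.
\end{proof}

\begin{theorem}\label{Best}
Let $(d/p-d/q)_+<\sigma\le2m$. There are $h_0,c,C>0$ such that, for every finite $\Xi$ with $h\le h_0$,
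\[
c\,\E\le\sup_{\|f\|_{X_p^\sigma}\le1}\dist\bigl(f,S(k,\Xi)\bigr)_q\le C\,\E .
\]
\end{theorem}
\begin{proof}
\emph{Upper bound.} By Theorem \ref{Main} we may assume $\tau:=2m-\sigma>0$. Choose $a=\min\{\sigma,m\}$, $\theta$ and $r$ as in its proof. Let $f=\Lambda^{-\sigma}g$ with $\|g\|_p\le1$, and write $f=f_1+f_2$, where
\[
f_1:=\sum_j\Lambda^{-\sigma}D_j\bigl(g\mathbf 1_{\{r\le2^{-j}\}}\bigr),\qquad
f_2:=\sum_j\Lambda^{-\sigma}D_j\bigl(g\mathbf 1_{\{r>2^{-j}\}}\bigr).
\]
The first sum is finite, so $f_1$ is smooth. By Lemma \ref{mult}(a), for $x\in B(z,2r(z))$,
\[
|Lf_1(x)|\le C\int\frac{|g(y)|\dif y}{(r(y)+|x-y|)^{d+\tau}}\le Cr(z)^{-\tau}\T_\tau g(z).
\]
The function $F$ belonging to $f_1$ is therefore at most $Cr^\sigma\T_\tau g$. Since $\T_\tau g$ satisfies \eqref{Gbounds}, the proof of Theorem \ref{Main} gives $\|f_1-I_\Xi f_1\|_q\le C\E$.

If $p\le q$, then $r=h/\theta$ and $\|f_2\|_q\le C\sum_{2^{-j}<r}2^{-j(\sigma-d/p+d/q)}\le C\E$. If $q<p$, then $q'>1$, and for $w\in L_{q'}$ we have
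\[
|\ip{f_2}w|\le C\int|g|\,r^\sigma Mw\le C\|r\|_\gamma^\sigma\|w\|_{q'} .
\]
Again $\|f_2\|_q\le C\E$.

\emph{Lower bound.} If $v$ is smooth, vanishes on $\Xi$ and is orthogonal to $\Pi_\J$, then \eqref{Ls} shows that $L^*v$ is orthogonal to $S(k,\Xi)$. Hence
\begin{equation}\label{dual}
|\ip{Lf}v|\le\dist\bigl(f,S(k,\Xi)\bigr)_q\,\|L^*v\|_{q'} .
\end{equation}
If $q<p$, take the points of Lemma \ref{holes}. If $p\le q$, take a single point $x_1$ with $\rho_1=h$. Fix an integer $n\ge m+1$ exceeding every element of $\J$, and put
\[
Q:=\prod_{\ell=0}^{n-1}\bigl(\Delta+\ell(\ell+d-1)\bigr),\qquad\psi_i:=\rho_i^{2n}Q\chi_{x_i,\rho_i/4}.
\]
The $\psi_i$ have disjoint supports, vanish on $\Xi$ and are orthogonal to $\Pi_\J$. In normal coordinates rescaled by $\rho_i$, the function $\psi_i$ converges uniformly, as $\rho_i\to0$, to the $n$th power of the Euclidean Laplacian applied to a fixed bump. This limit is not zero, so $\|\psi_i\|_2^2\ge c\rho_i^d$ when $h_0$ is small.

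If $T$ has order $\tau\ge-2m$, then $TQ$ has order $\tau+2n\ge2$. Lemma \ref{mult}(b) on $B(x_i,\rho_i)$ and Lemma \ref{mult}(a) outside it give $|T\psi_i|\le C\rho_i^{-\tau}w_i$. Moreover, $\sum w_i\le C$ and $\int w_i\le C\rho_i^d$ imply, by H\"older's inequality, that $\|\sum b_iw_i\|_p\le C\|(b_i\rho_i^{d/p})\|_{\ell_p}$ for every $p$. For positive $b_i,c_i$ put
\[
f:=K\sum_ib_i\rho_i^{\sigma-2m}\psi_i,\qquad v:=\sum_ic_i\rho_i^{2m}\psi_i .
\]
Since $LK\psi_i=\psi_i$, the preceding estimates give
\[
\|f\|_{X_p^\sigma}\le C\|(b_i\rho_i^{d/p})\|_{\ell_p},\qquad
\|L^*v\|_{q'}\le C\|(c_i\rho_i^{d/q'})\|_{\ell_{q'}},
\]
and $\ip{Lf}v\ge c\sum_ib_ic_i\rho_i^{\sigma+d}$. If $p\le q$, the choice $b_1=c_1=1$ in \eqref{dual} finishes the proof. If $q<p$, choose $b_i=\rho_i^{\gamma/p}$ and $c_i=\rho_i^{\gamma/q'}$. Then $\sigma+\gamma/p+\gamma/q'=\gamma$, and
\[
\frac{\dist(f,S(k,\Xi))_q}{\|f\|_{X_p^\sigma}}\ge c\Bigl(\sum_i\rho_i^{\gamma+d}\Bigr)^{1/q-1/p}\ge c\|\rho\|_\gamma^\sigma.\qedhere
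\]
\end{proof}

The same duality shows that additional smoothness of $f$ cannot raise the order beyond $2m$, however the centers are placed.

\begin{proposition}\label{Sat}
For each $f\in X_1^{2m}\setminus\Pi_\J$ there is $c_f>0$ such that $\dist(f,S(k,\Xi))_1\ge c_f(\#\Xi)^{-2m/d}$ for every nonempty finite $\Xi$.
\end{proposition}
\begin{proof}
Choose a spherical harmonic $Y\perp\Pi_\J$ with $\ip{Lf}Y=1$. Constants in this proof may depend on $Y$. Let $t=\eta(\#\Xi)^{-1/d}$ with $\eta$ small, let $\Xi'$ be a maximal $t$-separated subset of $\Xi$, and put $\psi=\prod_{\xi\in\Xi'}(1-\chi_{\xi,t})$. Then $\psi|_\Xi=0$ and $|\nabla^j\psi|\le C_jt^{-j}$, and $\psi=1$ outside a set of measure $C\eta^d$. The Gram matrix of an orthonormal basis of $\Pi_\J$ with weight $\psi$ is therefore within $C\eta^d$ of the identity. So there is $P\in\Pi_\J$ with $\|P\|_\infty\le C\eta^d$ and $v:=\psi\,(Y-P)\perp\Pi_\J$. Since $Lf\in L_1$, we can fix $\eta$, depending on $f$ but not on $\Xi$, so that $|\ip{Lf}v|\ge1/2$. Lemma \ref{mult}(b) gives $\|L^*v\|_\infty\le Ct^{-2m}$, and \eqref{dual} completes the proof.
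\end{proof}

\subsection{The Hypotheses of Theorem \ref{Main}}
Clustered centers force the interpolant to match derivatives of the target. This limits the range of $\sigma$.

\begin{proposition}\label{Rough}
Let $n\in\{1,\dots,d\}$, $j=\lfloor m-n/2\rfloor$ and $0<\sigma<j+n/p$. Let $\Xi_0$ have fill distance at most $h_0$. Then $\|I_\Xi f\|_1/\|f\|_{H_p^\sigma}$ is unbounded as $f$ ranges over nonzero smooth functions and $\Xi$ over finite sets containing $\Xi_0$. In particular, \eqref{mainest} fails for every $q$.
\end{proposition}
\begin{proof}
Suppose that the ratio is bounded. On a cap free of $\Xi_0$, choose coordinates $y=(y',y'')\in\R^n\times\R^{d-n}$ whose range contains $\{|y'|\le1,\,|y''|\le1\}$. Let $\phi$ be $y_1^j$ times a cutoff that is supported in the cap and equals $1$ on this set. For small $t$ put $N_t=\{|y'|\le t,\,|y''|\le1\}$ and $f_t=\phi\,\chi(y'/t)$, regarding $\R^n$ as a subspace of $\R^{d+1}$. Then $\|\nabla^if_t\|_p\le C_it^{j+n/p-i}$. By Lemma \ref{mult}(b), $\|f_t\|_{H_p^\sigma}\le Ct^\beta$, where $\beta=j+n/p-\sigma>0$.

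Let $\Xi_0\subset\Xi\subset\Xi_0\cup N_t$ and $s=I_\Xi f_t=I_\Xi\phi$. Lemma \ref{exist} gives $\|s\|_\infty\le C$, and \eqref{Ls} gives $\ip{Ls}s=\ip{Ls}\phi=\ip s{L^*\phi}$. By \eqref{garding} and our assumption,
\[
\|s\|_{H^m}^2\le C\|s\|_1\bigl(\|L^*\phi\|_\infty+\|s\|_\infty\bigr)\le Ct^\beta .
\]
Let the sets $\Xi$ increase so as to become dense in $N_t$. A weak limit point $s_t$ of the interpolants satisfies $\|s_t\|_{H^m}\le Ct^{\beta/2}$ and equals $y_1^j$ on $N_t$. Thus $\partial_1^js_t=j!$ in the interior of $N_t$. Since $m-j\ge n/2$,
\[
H^{m-j}(\R^d)\subset L_2\bigl(\R^{d-n};H^{n/2}(\R^n)\bigr)\subset L_2\bigl(\R^{d-n};L_b(\R^n)\bigr),\qquad2\le b<\infty .
\]
Applied to $\partial_1^js_t$ times a fixed cutoff, this gives $t^{n/b}\le C_b\,t^{\beta/2}$. That is false for small $t$ when $b>2n/\beta$.
\end{proof}

If $m-d/2$ is an integer and $p\le2$, the choice $n=d$ gives $j+n/p=\sigma_p$. In that case \eqref{range} is the exact range for $1<p\le2$, and only the endpoint is undecided for $p=1$. If $2m$ is an integer and $d\ge2$, one of $n=1,2$ shows that the range is exact for $p=2$. In the other cases a gap remains.

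Finally, the condition on the differences of $\hat k$ cannot be replaced by a condition on its size.

\begin{proposition}\label{Bad}
For every $m>d/2$ there are a positive definite zonal kernel with $\hat k(\ell)\asymp(1+\ell)^{-2m}$ and numbers $h_i\to0$ with the following property. For every $\Xi$ with $h_i/2\le h\le h_i$ there is a spherical polynomial $f\ne0$ such that
\[
\|f-I_\Xi f\|_p\ge c\,h^{2m-(\frac d2-\frac dp)}\|f\|_{H_\infty^{2m}},\qquad 2\le p\le\infty,
\]
and the Lebesgue constant of $\Xi$ is at least $ch^{-d/2}$.
\end{proposition}
\begin{proof}
Darboux's asymptotic formula \cite[Theorem 8.21.8]{Sz} gives the classical bound $\|Z_\ell\|_{L_1(\sphere)}\ge c\ell^{(d-1)/2}$. For independent random signs $e_\ell$, Khintchine's inequality and the Cauchy--Schwarz inequality give
\[
\mathbb E\Bigl\|\sum_{n\le\ell<2n}e_\ell Z_\ell\Bigr\|_1\ge cn^{-1/2}\sum_{n\le\ell<2n}\|Z_\ell\|_1\ge cn^{d/2}.
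\]
For each $n=n_i:=2^{2^i}$, $i\ge1$, fix signs for which $\Phi_n:=\sum_{n\le\ell<2n}e_\ell Z_\ell$ has $\|\Phi_n\|_1\ge cn^{d/2}$. Put $e_\ell=0$ outside these blocks and $R=\sum_\ell e_\ell P_\ell$. Let $k$ be the kernel of the inverse of $L:=\Lambda^{2m}(1+R/2)$, with $\J=\emptyset$. Let $h_i=\eta/n_i$, where $\eta$ is a small constant and $i$ is large.

Lemma \ref{exist} used only the size of $\hat k$, so it applies to this kernel. Every $u\in V_\Xi$ satisfies $\|u\|_2\le Ch^m\|u\|_{H^m}$, by Theorem \ref{Main} for the kernel of $\Lambda^{-2m}$, since its interpolant is zero. Together with \eqref{galerkin} for $v=u$, this gives the familiar bound
\begin{equation}\label{L2}
\|u\|_2\le Ch^{2m}\|Lf\|_2,\qquad u=f-I_\Xi f .
\end{equation}

Choose $x_0$ with $\rho(x_0)=h$, write $n=n_i=2^j$, and put
\[
g_0(y):=\operatorname{sign}\Phi_n(x_0\cdot y),\qquad g:=(D_j+D_{j+1})g_0,\qquad f:=\Lambda^{-2m}g .
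\]
Then $\|g\|_\infty\le C$ and $\|f\|_\infty\le Cn^{-2m}$. The symbol of $D_j+D_{j+1}$ equals $1$ on $[n,2n]$ and vanishes on the other blocks, so $Rg(x_0)=\|\Phi_n\|_1$. The function $Lf=g+Rg/2$ is a real polynomial of degree at most $4n$ with $\|Lf\|_2\le C$. Hence $\|\nabla Lf\|_\infty\le Cn^{d/2+1}$. For small $\eta$ and large $n$, it follows that $Lf\ge cn^{d/2}$ on $B(x_0,h)$.

Test \eqref{galerkin} with $v=\chi_{x_0,h/2}\in V_\Xi$:
\begin{equation}\label{test}
cn^{d/2}h^d\le\ip{Lf}v=\ip u{Lv}\le\|u\|_p\|\Lambda^{2m}v\|_{p'}+\|u\|_2\|R\Lambda^{2m}v\|_2 .
\end{equation}
The symbol of $R$ vanishes for $2n\le\ell<n^2$. For $\ell<2n$ we use $\|P_\ell v\|_2\le C(1+\ell)^{(d-1)/2}h^d$. For $\ell\ge n^2$ we use $\|\Lambda^{2m+1}v\|_2\le Ch^{d/2-2m-1}$. With \eqref{L2}, these give
\[
\|u\|_2\|R\Lambda^{2m}v\|_2\le Cn^{d/2}h^d\bigl((nh)^{2m}+n^{-1}(nh)^{-d/2-1}\bigr).
\]
Since $\eta/2\le nh\le\eta$, we can fix $\eta$ so that for all large $n$ this is at most half of the left side of \eqref{test}. As $\|\Lambda^{2m}v\|_{p'}\le Ch^{d/p'-2m}$ and $n\asymp1/h$, we conclude that $\|u\|_p\ge ch^{2m-d/2+d/p}$. The case $p=\infty$ and the bound $\|f\|_\infty\le Ch^{2m}$ give the claim about the Lebesgue constant.
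\end{proof}

\end{document}
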